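\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\DeclareFontFamily{U}{mathx}{}
\DeclareFontShape{U}{mathx}{m}{n}{<-> mathx10}{}
\DeclareSymbolFont{mathx}{U}{mathx}{m}{n}
\DeclareMathAccent{\widecheck}{0}{mathx}{"71}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Rop}{R^\circ}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ot}{\otimes}
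\newcommand{\bt}{\mathbin{\overline{\otimes}}}
\newcommand{\st}{\mathbin{\widetilde{\otimes}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Cy}{\operatorname{Z}}
\newcommand{\Bo}{\operatorname{B}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\limone}{\operatorname{lim}^1}
\newcommand{\Stor}{\widetilde{\operatorname{Tor}}{}}
\newcommand{\Ctor}{\widecheck{\operatorname{Tor}}{}}

\begin{document}

\title{Complete and stable homology over Noether algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We extend the comparison of stable and complete homology to Noether
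  algebras, and we show that the two theories differ in general. On
  finitely generated modules they agree over every quotient of a
  commutative Gorenstein ring that is Gorenstein away from its maximal
  ideals. They agree on such modules over all Noether $\kk$-algebras
  if and only if $\kk$ is a finite product of complete local rings.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Tate homology has two extensions to arbitrary modules over associative
rings. One is P.~Vogel's \emph{stable homology}; see
Goichot~\cite{Goi}. The other is Triulzi's J-completion of Tor
\cite{Tri}, or \emph{complete homology}, which Martsinkovsky and
Russell \cite{MR} recover as an asymptotic stabilization of the tensor
product. The two are linked by natural surjections
\begin{equation*}
  \sigma_i\colon \Stor^R_i(M,N) \lra \Ctor^R_i(M,N)\:.
\end{equation*}
Celikbas, Christensen, Liang, and Piepmeyer \cite{CCLP} proved that
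the theories agree on finitely generated modules over Artin algebras,
commutative Gorenstein rings, and commutative complete local rings,
and they left open whether the theories always agree. Emmanouil and
Manousaki \cite{EM}, confirming a conjecture of Martsinkovsky,
identified the kernel of $\sigma_i$ as a derived limit and deduced
criteria for its vanishing. We are not aware of an earlier example in
which this kernel is non-zero.

In this paper we enlarge the class of rings over which the theories
agree, and we show that agreement fails for some commutative
noetherian rings.

\begin{main}
  Let $\kk$ be a commutative noetherian ring.

  \textup{(a)} Let $R$ be a Noether $\kk$-algebra such that every
  prime ideal $\fp$ of $\kk$ satisfies at least one of the following
  conditions.
  \begin{enumerate}
  \item $\kk/\fp$ is a complete local ring.
  \item $R_\fp$ has finite global dimension.
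  \item $\kk$ is Gorenstein and $R_\fp$ is symmetric over $\kk_\fp$.
  \end{enumerate}
  For all finitely generated right $R$-modules $M$, all finitely
  generated left $R$-modules $N$, and all $i\in\ZZ$, the map
  $\sigma_i$ is an isomorphism.

  \textup{(b)} There is a commutative ring $A$, free of rank $24$ over
  $\ZZ$ and independent of $\kk$, with the following property. If
  $\kk$ is not a finite product of complete local rings, then
  $R=\kk\ot_\ZZ A$ has finitely generated modules $M$ and $N$ with
  \begin{equation*}
    \Ctor^R_i(M,N)=0 \quad\text{and}\quad \Stor^R_i(M,N)\ne 0
    \quad\text{for all } i\in\ZZ\:.
  \end{equation*}
\end{main}

\noindent
Symmetric algebras are defined in \ref{dfn:sym}; every Gorenstein
quotient of $\kk_\fp$ is one. Part (a) contains the three cases of the
Main Theorem in \cite{CCLP}. It imposes no condition at maximal
ideals, so it also covers, for instance, every homogeneous coordinate
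ring of a Gorenstein projective scheme over a field. Parts (a) and (b)
together show that the theories agree on finitely generated modules
over all Noether $\kk$-algebras precisely when $\kk$ is a finite
product of complete local rings.

The other hypotheses in (a) are needed as well. Finite generation
cannot be dropped for either module, not even over a commutative
artinian local ring (\ref{cor:big}). In condition (3), ``symmetric''
cannot be weakened to ``Frobenius'' (\ref{exa:frob}), and the
assumption on $\kk$ cannot be omitted (\ref{thm:bad}).

The construction behind (b) settles two more points left open in
\cite{CCLP}. Complete homology is not a homological functor
(\ref{cor:les}). The answer to \cite[Question A.5]{CCLP}, whether
abstract agreement of the theories forces $\sigma_i$ to be an
isomorphism, is negative as the question is posed, but it is positive
for natural isomorphisms over noetherian rings; see Appendix~B.

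\section{The kernel of the comparison map}

\noindent
Throughout, $\kk$ is a commutative ring and $R$ is an associative
$\kk$-algebra. It is a \emph{Noether algebra} if $\kk$ is noetherian
and $R$ is a finitely generated $\kk$-module. Modules are left
modules, and $\Rop$ is the opposite ring. Local rings are commutative
and noetherian, and Gorenstein rings may have infinite Krull
dimension. We write $\Cy^k$ and $\Bo^k$ for cycles and boundaries in
cohomological degree $k$.

\begin{ipg}
  \label{towers}
  A \emph{tower} is an inverse system $H_0\leftarrow
  H_1\leftarrow\cdots$ of $\kk$-modules. It is \emph{Mittag-Leffler}
  if, for each $n$, the images of the maps $H_k\to H_n$ stabilize. The
  functor $\limone$ on towers is right exact and vanishes on
  Mittag-Leffler towers. Two towers are \emph{pro-isomorphic} if they
  have cofinal subtowers that form the even and the odd part of a
  single tower. They then have the same $\lim$ and $\limone$, and if
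  one is Mittag-Leffler, then so is the other.

  For a $\kk$-module $U$ and $t\in\kk$, let $(U,t)$ be the tower in
  which every term is $U$ and every map is multiplication by $t$. If
  $t$ acts injectively, then $(U,t)$ is isomorphic to the tower of
  submodules $t^kU$, so one has
  \begin{equation}
    \label{eq:Ut}
    \lim\,(U,t)\cong\textstyle\bigcap_k t^kU \quad\text{and}\quad
    \limone(U,t)\cong\Coker(U\to\lim U/t^kU)\:.
  \end{equation}
\end{ipg}

\begin{ipg}
  \label{shift}
  Let $P$ be a projective resolution of an $\Rop$-module $M$. Let $J$
  be a \emph{coresolution} of an $R$-module $N$, that is, a complex
  $J^0\to J^1\to\cdots$ with a quasi-isomorphism $N\to J$. For
  $i\in\ZZ$ consider the tower
  \begin{equation*}
    \TT_i(M,J)=\{\HH_i(P\ot_R J^{\ge k})\}_{k\ge0}\:.
  \end{equation*}
  Its $k^{\mathrm{th}}$ term is $\Tor^R_{i+k}(M,\Cy^k(J))$, and its
  maps are, up to sign, the connecting maps of the sequences
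  $0\to\Cy^{k-1}(J)\to J^{k-1}\to\Cy^k(J)\to0$. If $J$ is an injective
  resolution, then we write $\TT_i(M,N)$; up to pro-isomorphism this
  tower does not depend on the choice.

  Let $\Omega_nM$ be the $n^{\mathrm{th}}$ syzygy in $P$. The complex
  $P_{<n}\ot_RJ^{\ge k}$ is concentrated in degrees less than $n-k$,
  so the towers $\TT_i(M,J)$ and $\TT_{i-n}(\Omega_nM,J)$ agree for
  $k\gg0$.
\end{ipg}

\begin{ipg}
  \label{milnor}
  Let $I$ be an injective resolution of $N$, let $P\bt_RI$ be the
  product totalization of the double complex $(P_l\ot_RI^n)$, and set
  $P\st_RI=(P\bt_RI)/(P\ot_RI)$. By \cite[2.3--2.5]{CCLP} one has
  \begin{equation*}
    \Stor^R_i(M,N)=\HH_{i+1}(P\st_RI)\quad\text{and}\quad
    \Ctor^R_i(M,N)=\lim\TT_i(M,N)\:,
  \end{equation*}
  and $\sigma_i$ sends the class of $z$ to $([\partial(z^{\ge
    k})])_{k}$, where $z^{\ge k}$ is the part of $z$ in
  $P\bt_RI^{\ge k}$. The assignments $(w_k)\mapsto(w_k-w_{k+1})$ and
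  $(c_k)\mapsto\sum_kc_k$ define an exact sequence of complexes
  \begin{equation*}
    0\lra\prod_{k\ge0}P\ot_RI^{\ge k}\lra\prod_{k\ge0}P\ot_RI^{\ge k}
    \lra P\st_RI\lra0\:,
  \end{equation*}
  whose connecting map is given by the same formula as $\sigma_i$.
  This yields the exact sequence of Emmanouil and Manousaki
  \cite[sec.~2]{EM}, see also Liang \cite[sec.~3]{Lia},
  \begin{equation}
    \label{eq:milnor}
    0\lra\limone\TT_{i+1}(M,N)\lra\Stor^R_i(M,N)
    \xrightarrow{\;\sigma_i\;}\Ctor^R_i(M,N)\lra0\:.
  \end{equation}
\end{ipg}

Cosyzygies of finitely generated modules need not be finitely
generated. The next lemma avoids them by moving the truncation to the
first variable.

\begin{lem}
  \label{lem:ext}
  Assume that $P$ is degree-wise finitely generated. Set
  $X=\Hom_{\Rop}(P,R)$ and let $X_k$ be the subcomplex
  $X^0\to\cdots\to X^{k-1}\to\Cy^k(X)$. Let $J$ be a coresolution of
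  $N$ with $\Ext_R^{>0}(\Bo^k(X),J^n)=0$ for all $k$ and $n$, for
  example an injective resolution.
  \begin{enumerate}
  \item[\textup{(a)}] For $m\ge1$ the towers $\TT_{-m-1}(M,J)$ and
    $\{\Ext^m_R(X_k,N)\}_k$ are pro-isomorphic.
  \item[\textup{(b)}] For every $i\in\ZZ$ the towers $\TT_i(M,J)$ and
    $\TT_i(M,N)$ are pro-isomorphic.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) Set $J^{<k}=J/J^{\ge k}$. The complex $P\ot_RJ$ has no homology
  in negative degrees, so there are isomorphisms, compatible with the
  maps in the towers,
  \begin{equation*}
    \HH_{-m-1}(P\ot_RJ^{\ge k})\cong\HH_{-m}(P\ot_RJ^{<k})
    \cong\HH^m(\Hom_R(X,J^{<k}))\:.
  \end{equation*}
  Filter $K=\Hom_R(X,J)$ by the subcomplexes $\mathcal
  F^k=\Hom_R(X,J^{\ge k})$ and by the subcomplexes $\mathcal
  G^k=\Hom_R(X/X_k,J)$. One has $K/\mathcal F^k=\Hom_R(X,J^{<k})$. The
  assumption on $J$, applied to $0\to\Cy^k(X)\to
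  X^k\to\Bo^{k+1}(X)\to0$, yields $K/\mathcal G^k=\Hom_R(X_k,J)$ and
  $\Ext_R^{>0}(\Cy^k(X),J^n)=0$. Therefore $\HH^m(K/\mathcal G^k)$ is
  $\Ext^m_R(X_k,N)$. In cohomological degrees $m-1$, $m$, and $m+1$
  there are inclusions $\mathcal F^{k+m+2}\subseteq\mathcal
  G^k\subseteq\mathcal F^{k+m-1}$, and they provide a pro-isomorphism
  between $\{\HH^m(K/\mathcal F^k)\}$ and $\{\HH^m(K/\mathcal G^k)\}$.

  (b) The assumption on $J$ persists when $M$ is replaced by
  $\Omega_nM$, so by \ref{shift} one may assume $i\le-2$. Now apply (a)
  to $J$ and to an injective resolution.
\end{proof}

Over a Noether algebra, complete homology of finitely generated
modules can always be recovered from stable homology.

\begin{prp}
  \label{prp:sep}
  Let $R$ be a Noether $\kk$-algebra and let $M$ and $N$ be finitely
  generated. For every $i\in\ZZ$ one has
  \begin{equation*}
    \Ker\sigma_i=\textstyle\bigcap_{\fa}\,\fa\,\Stor^R_i(M,N)\:,
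  \end{equation*}
  where $\fa$ ranges over the ideals with $\kk/\fa$ artinian. In
  particular, the $\kk$-modules $\Stor^R_i(M,N)$ and $\Ctor^R_i(M,N)$
  are isomorphic if and only if $\sigma_i$ is an isomorphism.
\end{prp}

\begin{proof}
  By \ref{shift} and Lemma~\ref{lem:ext}, each $\TT_j(M,N)$ is
  pro-isomorphic to a tower $H$ of finitely generated $\kk$-modules.
  Generators $a_1,\dots,a_r$ of $\fa$ define a morphism $H^{\oplus
    r}\to H$ whose cokernel consists of modules of finite length and
  hence is Mittag-Leffler. Right exactness yields $\limone
  H=\fa\limone H$. By Krull's intersection theorem, $\bigcap_\fa\fa
  H_k=0$ holds for every $k$, whence $\bigcap_\fa\fa\lim H=0$. Both
  claims now follow from \eqref{eq:milnor}.
\end{proof}

\section{Agreement of the theories}

\noindent
In this section $R$ is a Noether $\kk$-algebra.

\begin{dfn}
  \label{dfn:sym}
  Let $\fp$ be a prime ideal of $\kk$. We call $\fp$ \emph{complete}
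  if $\kk/\fp$ is a complete local ring; in particular, maximal ideals
  are complete. We call $R_\fp$ \emph{symmetric} over $\kk_\fp$ if
  there is an integer $c$ such that $\Ext^j_{\kk_\fp}(R_\fp,\kk_\fp)$
  is zero for $j\ne c$ and is isomorphic to $R_\fp$ as a bimodule for
  $j=c$.
\end{dfn}

The next lemma is an instance of Jensen's vanishing theorem for
linearly compact modules \cite[\S7]{Jen}; we include a short proof.

\begin{lem}
  \label{lem:complete}
  If $H$ is a finitely generated $\kk$-module supported at complete
  primes, then the natural map $H\to\prod_\fm\widehat{H_\fm}$, with
  $\fm$ ranging over the maximal ideals, is bijective. Every tower of
  such modules has vanishing $\limone$.
\end{lem}

\begin{proof}
  The target of the map is an exact functor of $H$, and the map is
  bijective for $H=\kk/\fp$ with $\fp$ complete, so the first claim
  follows from a prime filtration. Let $E$ be the injective hull of
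  $\kk/\fm$. There is a natural isomorphism
  $\widehat{H_\fm}\cong\Hom_\kk(\Hom_\kk(H,E),E)$. A tower as in the
  statement is thus a product of towers $\{\Hom_\kk(D_k,E)\}$ with
  $\{D_k\}$ a direct system and $E$ injective. These have vanishing
  $\limone$, because the map $1-\mathrm{shift}$ on $\bigoplus_kD_k$ is
  injective.
\end{proof}

Part (a) of the Main Theorem is a special case of the next result. The
main step is to map the unbounded complex $\Hom_{\Rop}(P,R)$ to a
complex with finitely generated cohomology, in such a way that the map
splits at the relevant primes.

\begin{thm}
  \label{thm:agree}
  Let $M$ be a finitely generated $\Rop$-module, $N$ a finitely
  generated $R$-module, and $d\ge0$ an integer. Assume that every
  prime $\fp$ of $\kk$ satisfies at least one of the following
  conditions.
  \begin{enumerate}
  \item $\fp$ is complete.
  \item $M_\fp$ has finite projective dimension over $R_\fp^\circ$.
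  \item $\kk$ is Gorenstein and $R_\fp$ is symmetric over $\kk_\fp$.
  \item $N_\fp$ has injective dimension at most $d$ over $R_\fp$.
  \end{enumerate}
  Then $\sigma_i\colon\Stor^R_i(M,N)\to\Ctor^R_i(M,N)$ is an
  isomorphism for all $i\in\ZZ$. If every non-maximal prime satisfies
  one of \textup{(2)--(4)}, then all the towers $\TT_i(M,N)$ are
  Mittag-Leffler.
\end{thm}

\begin{proof}
  The conditions persist when $M$ is replaced by a syzygy. By
  \ref{shift}, \eqref{eq:milnor}, and Lemma~\ref{lem:ext}, whose
  notation we adopt, it suffices to consider the tower of finitely
  generated $\kk$-modules $H_k=\Ext^m_R(X_k,N)$ for a fixed $m>d$.

  We claim that for each prime $\fp$ that satisfies (2) or (3), there
  is a morphism $\varphi\colon X\to Y$ in the derived category of $R$,
  such that $\bigoplus_j\HH^j(Y)$ is finitely generated and $\varphi$
  localizes to a split monomorphism at every prime in an open
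  neighborhood of $\fp$.

  Assume (2), and let $n\ge 0$ bound the projective dimension of
  $M_\fp$. In the triangle $P_{\le n}\to P\to P_{>n}\to$ the second
  map is an element of $\Ext^{n+1}_{\Rop}(M,\Omega_{n+1}M)$. This
  finitely generated $\kk$-module vanishes at $\fp$ and hence in a
  neighborhood of $\fp$. At each prime there, $P_{\le n}\to P$ has a
  right inverse up to homotopy, so one can take for $\varphi$ the map
  $X\to\Hom_{\Rop}(P_{\le n},R)$.

  Assume (3). We use Goto's theorem \cite{Got}: for a finitely
  generated module $U$ over a Gorenstein ring $\kk$ one has
  $\Ext^j_\kk(U,\kk)=0$ for $j\gg0$. Let $E$ be an injective
  resolution of $\kk$. The complex $D=\Hom_\kk(R,E)$ is a complex over
  the Noether algebra $R^{\mathrm e}=R\ot_\kk\Rop$, and by assumption
  one has $R_\fp\simeq\Sigma^cD_\fp$ in the derived category of
  $R^{\mathrm e}_\fp$. As $R$ is finitely generated over $R^{\mathrm
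    e}$ and $D^j=0$ holds for $j<0$, the formation of
  $\Ext^c_{R^{\mathrm e}}(R,D)$ commutes with localization. Thus there
  is a morphism $\theta\colon R\to\Sigma^cD$ in the derived category
  of $R^{\mathrm e}$ that is invertible at $\fp$. By Goto's theorem
  the total cohomology of its cone is finitely generated, so $\theta$
  is invertible in a neighborhood of $\fp$. The same is then true of
  \begin{equation*}
    \varphi=\Hom_{\Rop}(P,\theta)\colon X\lra
    Y=\Hom_{\Rop}(P,\Sigma^cD)\cong\Sigma^c\Hom_\kk(P,E)\:.
  \end{equation*}
  The total cohomology of $Y$ is $\bigoplus_j\Ext^j_\kk(M,\kk)$, which
  is finitely generated, again by Goto's theorem. This proves the
  claim.

  Every subset of $\operatorname{Spec}\kk$ is quasi-compact. By taking
  a finite direct sum of targets, one therefore gets a single
  $\varphi\colon X\to Y$, with $\bigoplus_j\HH^j(Y)$ finitely
  generated, that is a split monomorphism at all primes that satisfy
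  (2) or (3). Choose $n\ge0$ with $\HH^{>n}(Y)=0$ and let $k\ge n$. At
  any such prime the inclusion $X_k\to X$ is a quasi-isomorphism, so
  $X_k\to Y$ is a split monomorphism, and the induced map
  \begin{equation*}
    \Ext^m_R(Y,N)\lra H_k
  \end{equation*}
  is surjective. Let $H'_k$ be the image of this map. At a prime that
  satisfies (4) the module $H_k$ vanishes, since $X_k$ is concentrated
  in non-negative cohomological degrees and $m>d$. Hence, for $k\ge n$
  the support of $H_k/H'_k$ contains only primes that satisfy none of
  (2)--(4), and these are complete. Lemma~\ref{lem:complete} yields
  $\limone H/H'=0$. The maps in the tower $H'$ are surjective, so
  $\limone H'=0$ and hence $\limone H=0$.

  Under the last assumption in the statement, the modules $H_k/H'_k$
  have finite length for $k\ge n$. The image of $H_l\to H_k$ contains
  $H'_k$ for all $l\ge k$, so these images stabilize.
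\end{proof}

\begin{cor}
  \label{cor:comm}
  Let $R$ be a commutative noetherian ring. The maps $\sigma_i$ are
  isomorphisms for all finitely generated $R$-modules in each of the
  following cases.
  \begin{enumerate}
  \item[\textup{(a)}] $R$ is a quotient of a Gorenstein ring, and
    $R/\fp$ is complete local for every prime $\fp$ such that $R_\fp$
    is not Gorenstein.
  \item[\textup{(b)}] $R/\fp$ is complete local for every prime $\fp$
    such that $R_\fp$ is not regular.
  \item[\textup{(c)}] $R$ is local and $\widehat R$ is Gorenstein on
    the punctured spectrum.
  \end{enumerate}
\end{cor}

\begin{proof}
  In (a), write $R$ as a quotient of a Gorenstein ring $\kk$. For a
  prime $\fp$ of $\kk$ the ring $R_\fp$ is either zero, or local with
  dualizing complex $\mathbf{R}\!\Hom_{\kk_\fp}(R_\fp,\kk_\fp)$; in the
  latter case it is symmetric if it is Gorenstein. Thus
  Theorem~\ref{thm:agree} applies. In (b), apply the theorem with
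  $\kk=R$. In (c), the ring $\widehat R$ is a quotient of a regular
  local ring, so the towers $\{\widehat R\ot_R\Ext^m_R(X_k,N)\}_k$ are
  Mittag-Leffler for $m\ge 1$. This property descends to $R$ by
  faithful flatness.
\end{proof}

\begin{rmk}
  \label{rmk:old}
  If $\kk$ is a finite product of complete local rings, then all its
  primes are complete, and Theorem~\ref{thm:agree} applies to every
  Noether $\kk$-algebra. This case includes Artin algebras and
  complete local rings, and it is essentially known; see
  \cite[thm.~2.13]{CCLP}. Gorenstein rings fall under
  Corollary~\ref{cor:comm}(a). The theorem also applies to every order,
  over a Dedekind domain, in a finite dimensional algebra that is
  symmetric or has finite global dimension.
\end{rmk}

\section{Disagreement of the theories}

\noindent
Jorgensen and \c{S}ega \cite{JS} showed that the dual of an acyclic
complex of finitely generated free modules over a commutative artinian
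ring need not be acyclic. We construct a periodic complex of this
kind, with a parameter, over an arbitrary commutative ring $\kk$. It
rests on a familiar fact from linear algebra: the flip map on
$\kk^2\ot\kk^2$ is invertible, while its partial transpose has rank
one.

For a $\kk$-module or $\kk$-algebra $Y$ set $Y\langle
z\rangle=Y\ot_\kk\kk[z]/(z^2)=Y\oplus zY$. As $\kk[z]/(z^2)$ is
self-dual, one has $\Hom_\kk(Y\langle z\rangle,U)\cong
\Hom_\kk(Y,U)\langle z\rangle$, naturally in $Y$.

\begin{lem}
  \label{lem:z}
  Let $\Gamma$ be an endomorphism of $Y$ with $\Gamma^2=0$. In
  $Y\langle z\rangle$ one has $\Ker(z-\Gamma)=\Img(z+\Gamma)$, and
  $z+\Gamma$ maps $Y$ isomorphically onto this submodule. Under this
  isomorphism, $\Gamma$ corresponds to multiplication by $z$.
\end{lem}

\begin{proof}
  One has $(z-\Gamma)(z+\Gamma)=0$. For $v,w\in Y$ the element
  $(z-\Gamma)(v+zw)=-\Gamma v+z(v-\Gamma w)$ is zero exactly when
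  $v=\Gamma w$, that is, when $v+zw=(z+\Gamma)w$. Finally, one has
  $z(z+\Gamma)w=(z+\Gamma)\Gamma w$.
\end{proof}

\begin{con}
  \label{con:ring}
  Set
  \begin{equation*}
    \Lambda=\kk[x_{11},x_{12},x_{21},x_{22}]/
    (x_{11},x_{12},x_{21},x_{22})^2
    \quad\text{and}\quad S=\Lambda\langle s\rangle\langle y\rangle\:.
  \end{equation*}
  Let $L=L_0\oplus L_1$, where $L_0$ and $L_1$ are free $\kk$-modules
  with bases $e_1,e_2$ and $f_1,f_2$. Make $L$ an $S$-module by
  letting all six variables annihilate $L_1$ and setting
  \begin{equation*}
    x_{ab}e_c=\delta_{ac}f_b\:,\qquad ye_c=f_c\:,\qquad se_c=0\:.
  \end{equation*}
  Let $R$ be the trivial extension $S\ltimes L$. It is commutative and
  free of rank $24$ over $\kk$, and one has $R=\kk\ot_\ZZ A$, where
  $A$ is the ring obtained for $\kk=\ZZ$.

  Fix $\alpha,\beta\in\kk$ and a $\kk$-module $U$. Set
  \begin{equation*}
    C=\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix}
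    \quad\text{and}\quad
    h=\begin{pmatrix}\alpha&1\\1&0\end{pmatrix}\in\mathrm{GL}_2(\kk)\:.
  \end{equation*}
  Define complexes $P$ and $J$ by setting, for $n\ge0$,
  \begin{alignat*}{2}
    P_n&=R^2\:,&\qquad \partial_{n+1}&=s+(-1)^nhC\:,\\
    J^n&=\Hom_\kk(R,U)\:,&\qquad d^n&=y+(-1)^n\beta x_{12}\:.
  \end{alignat*}
  Finally, set $M_\alpha=\HH_0(P)$ and $N_\beta(U)=\HH^0(J)$.
\end{con}

\begin{ipg}
  \label{matrices}
  The $S$-module $L^U=\Hom_\kk(L,U)$ is the direct sum of
  $L^U_0=\Hom_\kk(L_1,U)$ and $L^U_1=\Hom_\kk(L_0,U)$. The variables
  map $L^U_0$ to $L^U_1$ and annihilate $L^U_1$. Identify a column in
  $L_0^2$ or $L_1^2$ with the $2\times2$ matrix whose $b^{\mathrm{th}}$
  row lists the coordinates of the $b^{\mathrm{th}}$ entry. Likewise,
  identify a column $(\phi_1,\phi_2)$ in $(L_0^U)^2$ or $(L_1^U)^2$
  with the matrix $(\phi_b(f_c))$ or $(\phi_b(e_c))$ over $U$. From
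  $x_{ab}e_c=\delta_{ac}f_b$ one reads off the following actions,
  where $E_{21}$ is a matrix unit:
  \begin{alignat*}{4}
    L_0^2\to L_1^2&:&\quad C(v)&=v^{\mathsf T},&\quad
    C^{\mathsf T}(v)&=\tr(v)1\:;\\
    (L^U_0)^2\to(L^U_1)^2&:&\quad C(w)&=\tr(w)1,&\quad
    y(w)&=w,&\quad x_{12}(w)&=wE_{21}\:.
  \end{alignat*}
  A matrix over $\kk$, such as $h$, acts by left multiplication.
\end{ipg}

\begin{thm}
  \label{thm:tower}
  In Construction~\textup{\ref{con:ring}}, the complex $P$ is a free
  resolution of $M_\alpha$ and $J$ is a coresolution of $N_\beta(U)$.
  Set $\tau=\alpha^2-\beta^2$. For every $i\in\ZZ$ the towers
  $\TT_i(M_\alpha,J)$ and $\TT_i(M_\alpha,N_\beta(U))$ are
  pro-isomorphic to $(U,\tau)$. Consequently,
  \begin{equation*}
    \Ctor^R_i(M_\alpha,N_\beta(U))\cong\lim\,(U,\tau)
    \quad\text{and}\quad \Ker\sigma_i\cong\limone(U,\tau)\:.
  \end{equation*}
\end{thm}

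\begin{proof}
  All differentials have entries in $S$, so the complexes below split
  according to the decompositions $R=S\oplus L$ and
  $\Hom_\kk(R,U)=\Hom_\kk(S,U)\oplus L^U$ of $S$-modules.

  On the summand $S$, the complex $P$ is exact in positive degrees by
  Lemma~\ref{lem:z}. On the summand $L$, each differential annihilates
  $L_1^2$ and maps $L_0^2$ bijectively onto $L_1^2$, by $v\mapsto\pm
  hv^{\mathsf T}$. Thus $P$ is a resolution.

  On the summand $\Hom_\kk(S,U)\cong\Hom_\kk(\Lambda,U)\langle
  s\rangle\langle y\rangle$, Lemma~\ref{lem:z} shows that $J$ is exact
  in positive degrees and that its cycles are isomorphic to
  $\Hom_\kk(\Lambda,U)\langle s\rangle$ as $\Lambda\langle
  s\rangle$-modules. On the summand $L^U$, each differential maps
  $L^U_0$ bijectively onto $L^U_1$, as $1\pm\beta E_{21}$ is
  invertible, so the cycles are $L_1^U$. Thus $J$ is a coresolution.

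  The differentials of $X=\Hom_R(P,R)$ are $s\pm C^{\mathsf
    T}h^{\mathsf T}$. Their images are free $\kk$-modules: on $S^2$
  this holds by Lemma~\ref{lem:z}, and on $L^2$ the image consists of
  the scalar matrices in $L_1^2$. As $R$ is free over $\kk$, one gets
  \begin{equation*}
    \Ext_R^{>0}(\Bo^k(X),\Hom_\kk(R,U))\cong\Ext^{>0}_\kk(\Bo^k(X),U)=0\:.
  \end{equation*}
  By Lemma~\ref{lem:ext}(b) it remains to compute $\TT_i(M_\alpha,J)$,
  and we use the description in \ref{shift}.

  Let $k\ge 1$ satisfy $i+k\ge2$. By Lemma~\ref{lem:z} the summand
  $\Hom_\kk(\Lambda,U)\langle s\rangle$ of the cycles contributes no
  homology in positive degrees. The differentials of $P$ act as zero
  on $L_1^U$. Hence the terms of index $k$ and $k-1$ in the tower are
  both $(L_1^U)^2$, the module of $2\times 2$ matrices over $U$. To
  evaluate the connecting map on a matrix $w$, lift it along $d^{k-1}$
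  to $w(1+(-1)^k\beta E_{21})$ in $(L^U_0)^2$ and apply the
  differential of $P$. The result is
  \begin{equation*}
    \pm\lambda_k(w)h\:,\quad\text{where}\quad
    \lambda_k(w)=\tr\bigl(w(1+(-1)^k\beta E_{21})\bigr)\in U\:.
  \end{equation*}
  Thus each map in the tower factors through $U$. For $u\in U$ one has
  $\lambda_k(uh)=(\alpha+(-1)^k\beta)u$. The tower is therefore
  pro-isomorphic to a tower with terms $U$ whose maps are, up to sign,
  alternately $\alpha+\beta$ and $\alpha-\beta$, and hence to
  $(U,\tau)$. The last assertion follows from \eqref{eq:milnor}.
\end{proof}

\begin{exa}
  For $\kk=\ZZ$ and a prime number $p$, the finitely generated
  $A$-modules $M_p$ and $N_0(\ZZ)$ have complete homology $0$ and
  stable homology $\widehat{\ZZ}_p/\ZZ$ in every degree; see
  \eqref{eq:Ut}. For a discrete valuation ring $V$ one gets, in the
  same way, complete homology $0$ and stable homology $\widehat V/V$
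  over the one-dimensional Cohen--Macaulay local ring $V\ot_\ZZ A$. In
  particular, ``complete'' cannot be replaced by ``excellent and
  henselian'' in the Main Theorem of \cite{CCLP}.
\end{exa}

The next corollary is part (b) of the Main Theorem, and it is a
converse to Remark~\ref{rmk:old}.

\begin{cor}
  Let $\kk$ be noetherian and not a finite product of complete local
  rings. Over $R=\kk\ot_\ZZ A$ there are finitely generated modules
  $M$ and $N$ with $\Ctor^R_i(M,N)=0$ and $\Stor^R_i(M,N)\ne0$ for all
  $i\in\ZZ$.
\end{cor}

\begin{proof}
  If every prime were complete, then each minimal prime would lie in a
  unique maximal ideal, and by Lemma~\ref{lem:complete} the ring $\kk$
  would be the finite product $\prod_\fm\widehat{\kk_\fm}$. Thus some
  domain $U=\kk/\fp$ is not complete local.

  Suppose that $U$ is $t$-adically complete for every non-unit $t$.
  Then $1-t$ is a unit for all such $t$, so $U$ is local; let
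  $t_1,\dots,t_r$ generate its maximal ideal. Every element of
  $\widehat U$ is the sum of a series $\sum_n\sum_ju_{nj}t_j^n$ with
  $u_{nj}\in U$, and each of the $r$ series $\sum_nu_{nj}t_j^n$
  converges in $U$. So $U$ is complete, a contradiction.

  Choose $\alpha\in\kk$ whose image in $U$ is a non-unit and such that
  $U$ is not $\alpha$-adically complete. Krull's intersection theorem
  and \eqref{eq:Ut} yield $\lim\,(U,\alpha^2)=0$ and
  $\limone(U,\alpha^2)\ne0$. Take $M=M_\alpha$ and $N=N_0(U)$.
\end{proof}

\begin{cor}
  \label{cor:big}
  Let $F$ be a field. Over the artinian local ring $A_F=F\ot_\ZZ A$
  there are modules $M$ and $N$ with
  \begin{equation*}
    \Ctor^{A_F}_i(M,N)=0\quad\text{and}\quad
    \Stor^{A_F}_i(M,N)\cong F[[t]]/F[t]\quad\text{for all }i\in\ZZ\:.
  \end{equation*}
  One can take $N$ to be the finitely generated module $N_0(F)$, or
  else $M$ to be the finitely generated module $M_0$.
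\end{cor}

\begin{proof}
  Let $P'$ and $J'$ be the complexes from Construction~\ref{con:ring}
  for $\kk=U=F$ and $\alpha=\beta=0$. They are a free resolution of
  $M_0$ and an injective resolution of $N_0(F)$ over $A_F$. Now carry
  out the construction for $\kk=U=F[t]$.

  For $(\alpha,\beta)=(t,0)$ one has $J=\kk\ot_FJ'$, so $P\ot_RJ^{\ge
    k}=P\ot_{A_F}(J')^{\ge k}$, and $P$ is also a free resolution over
  $A_F$. For $(\alpha,\beta)=(0,t)$ one has $P=\kk\ot_FP'$, so
  $P\ot_RJ^{\ge k}=P'\ot_{A_F}J^{\ge k}$, and the modules
  $J^n=\Hom_F(A_F,\kk)$ are injective over $A_F$. In both cases the
  tower from Theorem~\ref{thm:tower}, which is pro-isomorphic to
  $(F[t],t)$, is the tower $\TT_i(M,N)$ of a pair of $A_F$-modules.
  Apply \eqref{eq:Ut} and \eqref{eq:milnor}.
\end{proof}

\begin{cor}
  \label{cor:les}
  The family $\Ctor^A(M_2,-)$ is not a homological functor, not even on
  finitely generated $A$-modules.
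\end{cor}

\begin{proof}
  The group $A/yA$ is free, so $N_0(-)=\Hom_\ZZ(A/yA,-)$ is exact, and
  there is an exact sequence $0\to N_0(\ZZ)\to N_0(\ZZ)\to
  N_0(\ZZ/3)\to0$. By Theorem~\ref{thm:tower}, complete homology
  vanishes in all degrees on the first two modules and equals $\ZZ/3$
  on the third.
\end{proof}

\appendix
\section*{Appendix A}
\stepcounter{section}

\noindent
Over Iwanaga--Gorenstein rings the theories agree for all modules
\cite[cor.~2.11]{CCLP}. One might therefore hope to replace condition
(3) in the Main Theorem by the requirement that $R_\fp$ be
Iwanaga--Gorenstein. We show that this fails, both for orders and for
commutative rings. The first example is an integral form of a quantum
exterior algebra, a source of counterexamples since Schulz~\cite{Sch}.

\begin{exa}
  \label{exa:frob}
  Let $\kk=V$ be a discrete valuation ring that is not complete, with
  uniformizer $t$. Let $R$ be the algebra generated by $x$ and $y$
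  subject to $x^2=y^2=0$ and $xy=tyx$. It has basis $1,x,y,yx$, and
  its localization at the zero ideal of $V$ is a Frobenius algebra.

  Left multiplication by $y$ gives a periodic free resolution $P$ of
  the $\Rop$-module $M=R/yR$. The complex $J=\Hom_V(P,V)$ is a
  coresolution of $N=\Hom_V(M,V)$, and Lemma~\ref{lem:ext} applies to
  it, because the modules $\Bo^k(X)$ are free over $V$. One has
  $My=0$, so the terms of $\TT_i(M,J)$ equal $N$ for $k\gg0$. Up to
  sign, the maps are dual to the endomorphism $\bar r\mapsto\bar r'$
  of $M$ defined by $ry=yr'$, which sends $1$ to $1$ and $x$ to $tx$.
  The tower is thus pro-isomorphic to $(V,1)\oplus(V,t)$, and
  $\Ker\sigma_i\cong\widehat V/V$ is non-zero for all $i$.
\end{exa}

The next result shows that in Corollary~\ref{cor:comm}(a) the ring
must be assumed to be a quotient of a Gorenstein ring. With $\kk=R$ it
shows that the assumption on $\kk$ in condition (3) is needed. The
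last two steps of the proof follow the tradition of Ferrand and
Raynaud \cite{FR} and Lech \cite{Lec}, in which a ring is built inside
its intended completion.

\begin{thm}
  \label{thm:bad}
  There is a one-dimensional local ring $R$, Gorenstein on the
  punctured spectrum, with finitely generated modules $M$ and $N$ such
  that the $R$-modules $\Stor^R_{-3}(M,N)$ and $\Ctor^R_{-3}(M,N)$ are
  not isomorphic.
\end{thm}

\begin{proof}
  Let $F$ be a countable field. Unadorned tensor products are over
  $F$, and $(-)^\vee$ is the $F$-dual. Take $\Lambda$, $C$, and $L$
  from Construction~\ref{con:ring} with $\kk=F$. Let $P$ be the complex
  of free $\Lambda\langle s\rangle$-modules of rank $2$ with
  differentials $\partial_{n+1}=s+(-1)^nC$ for $n\ge 0$. For $j\ge1$
  write $\Theta_j(-)=\HH_j(P\ot_{\Lambda\langle s\rangle}-)$. Call a
  $\Lambda\langle s\rangle$-module \emph{induced} if it has the form
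  $Y\langle s\rangle$ for a $\Lambda$-module $Y$; duals of induced
  modules are induced. By \ref{lem:z} and \ref{matrices}, the functors
  $\Theta_j$ vanish on induced modules and on $L$, while
  $\Theta_j(L^\vee)$ has dimension $6$.

  \emph{Step 1: a Gorenstein ring.} Let $\Lambda'$ be a second copy of
  $\Lambda$, with matrix of variables $C'$, and set
  $S'=(\Lambda\ot\Lambda')\langle s\rangle\langle s'\rangle$. Make
  $W=(L\ot L^\vee)\langle z\rangle$ an $S'$-module by letting
  $\Lambda$ act on $L$, letting $\Lambda'$ act on $L^\vee$, and letting
  both $s$ and $s'$ act as $z$. The algebra
  \begin{equation*}
    B=(S'\ltimes W)\ltimes(S'\ltimes W)^\vee
  \end{equation*}
  is artinian, local, and Gorenstein with residue field $F$. As an
  $S'$-module it is $S'\oplus S'^\vee\oplus W\oplus W^\vee$, so it is
  induced over $\Lambda\langle s\rangle$, and likewise over
  $\Lambda'\langle s'\rangle$. By Lemma~\ref{lem:z} the endomorphism
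  \begin{equation*}
    \Delta=\begin{pmatrix}0&s'+C'\\s'-C'&0\end{pmatrix}
  \end{equation*}
  of $B^4$ has kernel equal to its image; call this module $G$.

  The same lemma describes the image of $s'\pm C'$, as a
  $\Lambda\langle s\rangle$-module, on each summand of $B$. For $S'$
  and $S'^\vee$ it is induced. For $W^\vee\cong(L^\vee\ot L)\langle
  z\rangle$ it is $L^\vee\ot L^2$ with $s$ acting as $\pm1\ot C'$. This
  is induced, because $C'$ has rank $4$ on the $8$-dimensional space
  $L^2$. For $W$ it is $L\ot(L^\vee)^2$ with $s$ acting as $\pm1\ot
  C'$. This is $L\langle s\rangle\oplus L^6$, because $C'$ has rank
  $1$ on $(L^\vee)^2$. Thus $G$ is the direct sum of $L^{12}$ and an
  induced module, so for $j\ge 1$ one has
  \begin{equation*}
    \Theta_j(G)=0\quad\text{and}\quad\dim_F\Theta_j(G^\vee)=72\:.
  \end{equation*}

  \emph{Step 2: a complete ring.} Set $V=F[[t]]$ and $Q=F((t))$, and
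  let $Y$ be the submodule $V\ot B^4+t^{-1}V\ot G$ of $Q\ot B^4$.
  There is a commutative diagram with exact rows
  \begin{equation*}
    \xymatrix{
      0\ar[r]&V\ot G\ar[r]\ar[d]_-{t}&V\ot B^4\ar[r]^-{\Delta}\ar[d]
      &V\ot G\ar[r]\ar@{=}[d]&0\\
      0\ar[r]&V\ot G\ar[r]^-{t^{-1}}&Y\ar[r]^-{\Delta}&V\ot G\ar[r]&0\:.}
  \end{equation*}
  Let $y$ act on $Y$ as $t^{-1}\Delta$, and set $T=(V\ot B)\langle
  y\rangle\ltimes Y$. This is a local ring, finite and free over $V$,
  with reduced ring $V$. The artinian local ring $T_t$ is a free
  $B$-module and has residue field $Q$. The bottom row yields
  $\Theta_j(T)=0$, so $P\ot_{\Lambda\langle s\rangle}T$ is a free
  resolution of a $T$-module $M'$.

  There is an exact sequence $0\to T/yT\xrightarrow{y}T\to T/yT\to0$;
  over $V\ot B$ it is the direct sum of the bottom row and a sequence
  of free modules. By splicing copies of its $V$-dual, one gets a
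  coresolution $J$ of $N'=\Hom_V(T/yT,V)$. Lemma~\ref{lem:ext} applies
  to $J$, as in Example~\ref{exa:frob}. For $k\gg0$ the terms of
  $\TT_i(M',J)$ are $V\ot\Theta_{i+k}(G^\vee)$, and the maps are, up to
  sign, the connecting maps of the $V$-dual of the bottom row. By the
  diagram, these are $t$ times the connecting maps of the $V$-dual of
  the top row, which are bijective since $B^\vee$ is induced. Thus
  $\TT_i(M',N')$ is pro-isomorphic to $(V^{72},t)$.

  \emph{Step 3: a countable subring.} There are countably many cosets
  of $T$ in $T_t$, and each has uncountable image in $Q$. One can
  therefore choose, inductively, one element from each coset in such a
  way that their images in $Q$ are algebraically independent over
  $F(t)$. These elements generate over $F(t)$ a countable subfield
  $\kappa$ of $T_t$ with $T_t=T+\kappa$.

  The ring $B'=\kappa\ot B$ is artinian, local, and Gorenstein. One has
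  $\Tor_1^{B'}(\kappa,T_t)\cong\Tor_1^B(F,T_t)=0$, so $T_t$ is a free
  $B'$-module. Hence $B'$ is a subring of $T_t$ and, being
  self-injective, a direct summand of it as a module. Set $R=T\cap
  B'$. This countable ring contains $B$ and $t$, and one has $R_t=B'$.
  The module $T/R\cong T_t/B'$ is projective over $R_t$ and so flat
  over $R$. It follows that $T$ is faithfully flat over $R$. Thus $R$
  is noetherian, and its primes are the contractions of the two primes
  of $T$, exactly one of which contains $t$. So $R$ is local of
  dimension one, and its localization at the minimal prime is the
  Gorenstein ring $B'$.

  \emph{Step 4: the modules.} By faithful flatness,
  $P\ot_{\Lambda\langle s\rangle}R$ is a free resolution of an
  $R$-module $M$. Define $X$ and $X_k$ from it as in
  Lemma~\ref{lem:ext}. Choose an exact sequence $0\to N\to R^c\to
  X_0\to0$, and let $\xi\in\Ext^1_R(X_0,N)$ be its class. As $R_t$ is
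  self-injective, the inclusions $X_0\to X_k$ become
  quasi-isomorphisms when $t$ is inverted.

  Suppose that $\{\Ext^1_R(X_k,N)\}$ is Mittag-Leffler. There is then
  an $e$ such that $t^e\xi$ lifts to $\Ext^1_R(X_k,N)$ for every $k$.
  Set $H_k=\Ext^1_T(T\ot_RX_k,N')\cong\Ext^1_R(X_k,N')$. Every element
  of $H_0$ is the image of $\xi$ under some homomorphism $N\to N'$, so
  $t^eH_0$ lies in the image of $H_k\to H_0$ for every $k$. By
  flatness, Lemma~\ref{lem:ext}, and Step~2, the tower $\{H_k\}$ is
  pro-isomorphic to $(V^{72},t)$. For each $n$ that image is therefore
  contained in $t^nH_0$ when $k\gg 0$. As $H_0$ is finitely generated
  over $V$, this forces $t^eH_0=0$. Then $(H_k)_t=0$ holds for all
  $k$, which is impossible for a tower pro-isomorphic to $(V^{72},t)$.

  Thus $\{\Ext^1_R(X_k,N)\}$ is not Mittag-Leffler. By a theorem of
  Gray \cite{Gra}, a tower of countable abelian groups with vanishing
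  $\limone$ is Mittag-Leffler. Hence $\limone\TT_{-2}(M,N)$ is not
  zero, so $\sigma_{-3}$ is not injective, and
  Proposition~\ref{prp:sep} with $\kk=R$ finishes the proof.
\end{proof}

\section*{Appendix B}
\stepcounter{section}

\noindent
Fix an $\Rop$-module $M$ and an integer $i$, and suppose that the
$\kk$-modules $\Stor^R_i(M,N)$ and $\Ctor^R_i(M,N)$ are isomorphic for
all $R$-modules $N$. Question A.5 in \cite{CCLP} asks whether
$\sigma_i$ must then be an isomorphism. Proposition~\ref{prp:sep}
gives this conclusion on finitely generated modules over Noether
algebras. For arbitrary $N$ it fails.

\begin{prp}
  Let $\kk=F$ be a finite field, and set $R=F\ot_\ZZ A$ and
  $M=M_0\oplus F$. For $i\le-2$ the $\kk$-modules $\Stor^R_i(M,N)$ and
  $\Ctor^R_i(M,N)$ are isomorphic for every $R$-module $N$, but for
  some $N$ the map $\sigma_i$ is not injective.
\end{prp}

\begin{proof}
  The last claim follows from Corollary~\ref{cor:big}. Since $F$ is
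  finite and $\sigma_i$ is surjective, the first claim amounts to the
  inequality of cardinals $|\Stor^R_i(M,N)|\le|\Ctor^R_i(M,N)|$. Both
  modules vanish if $N$ has finite injective dimension, so assume that
  it does not. Let $I$ be a minimal injective resolution of $N$. The
  socle of $I^n$ is $V_n=\Ext^n_R(F,N)$; it is non-zero for all $n\ge
  0$, and $I^n$ is isomorphic to $V_n^{24}$ as a vector space. Set
  $m=-i-1$ and $\lambda=|\prod_{l\ge0}V_{l+m}|$, so that $\lambda\ge
  2^{\aleph_0}$. Stable homology is a subquotient of
  $\prod_{l\ge0}P_l\ot_RI^{l+m}$ with each $P_l$ finitely generated, so
  its cardinality is at most
  $\prod_{l}(\aleph_0\cdot|V_{l+m}|)=\lambda$.

  The complex $\mathbf{R}\!\Hom_R(F,R)$ is isomorphic in the derived
  category to the direct sum of its shifted cohomology modules. These
  are non-zero in all degrees $l\ge0$, since $R$ is artinian and, with
  $f_1$ and $f_2$ in its socle, not Gorenstein. Lemma~\ref{lem:ext}
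  yields
  \begin{equation*}
    \Ctor^R_i(F,N)\cong\prod_{l\ge0}\Ext_R^{l+m}(\Ext^l_R(F,R),N)\:,
  \end{equation*}
  and this summand of $\Ctor^R_i(M,N)$ has cardinality at least
  $\lambda$.
\end{proof}

If the isomorphisms are required to be natural, then the answer is
positive over noetherian rings. We have not settled this version of
the question over other rings.

\begin{prp}
  Let $R$ be left noetherian and let $M$ be any $\Rop$-module. Every
  morphism $\eta\colon\Stor^R_i(M,-)\to\Ctor^R_i(M,-)$ of functors on
  the category of $R$-modules vanishes on $\Ker\sigma_i$. In
  particular, if the two functors are isomorphic, then $\sigma_i$ is
  an isomorphism.
\end{prp}

\begin{proof}
  Let $I$ be an injective resolution of $N$. By \ref{milnor} an
  element $z$ in $\Ker\sigma_i$ is represented by a sum $\sum_kc_k$,
  where $c_k$ is a cycle in $P\ot_RI^{\ge k}$. The complex $I^{(\NN)}$
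  is an injective resolution of $N^{(\NN)}$; let $\iota_n$ and $\pi_n$
  be the coordinate inclusions and projections. The sum
  $\sum_k\sum_{n\le k}\iota_n(c_k)$ represents an element $\zeta$ in
  $\Stor^R_i(M,N^{(\NN)})$. For every $n$ the element $\pi_n(\zeta)$
  is represented by $\sum_{k\ge n}c_k$, so it equals $z$. By
  naturality, $\pi_n(\eta(\zeta))=\eta(z)$ holds for all $n$. The
  $k^{\mathrm{th}}$ component of $\eta(\zeta)$ lies in the direct sum
  $\HH_i(P\ot_RI^{\ge k})^{(\NN)}$, so it is annihilated by $\pi_n$
  for $n\gg0$. Hence every component of $\eta(z)$ is zero.
\end{proof}

\end{document}
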